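\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Complete Positivity of Hadamard Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A=[a_{ij}]$ be an $n\times n$ positive semidefinite matrix with nonnegative
entries. C. FitzGerald and R. Horn showed that $[a_{ij}^r]$ is positive
semidefinite whenever $r\ge n-2$. We ask whether there is also an exponent,
depending only on $n$, beyond which $[a_{ij}^r]$ is completely positive. We prove
that there is, and that it has order $n$. Every real $r\ge 200n$ has this property,
while no positive integer $r<n/4$ has it. For $n=5$ the exponents with this
property are $r=2$ and $r\ge 3$.
\end{abstract}

\section{Introduction}

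A real symmetric $n\times n$ matrix $A=[a_{ij}]$ is called {\it doubly
nonnegative} if it is positive semidefinite and its entries are nonnegative. It is
called {\it completely positive} if
\begin{equation}
A=b_1b_1^T+\cdots+b_Nb_N^T, \label{cp}
\end{equation}
where the vectors $b_l$ have nonnegative coordinates. We write $A\circ B$ for the
entrywise product of $A$ and $B$. For $r>0$, the $r$th {\it Hadamard power} of a
doubly nonnegative matrix is $A^{\circ r}=[a_{ij}^r]$.

Every completely positive matrix is doubly nonnegative. The converse is true for
$n\le4$ and false for $n\ge5$; see \cite{mm} and the book \cite{bs}. The gap
between the two classes matters in optimisation, where many hard quadratic problems
are linear problems over the completely positive matrices \cite{bu}, and the doubly
nonnegative matrices give the usual relaxation. Deciding complete positivity is
NP-hard \cite{dg}. The same gap appears in quantum theory. For diagonal symmetric
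states it is the gap between being separable and having a positive partial
transpose \cite{tu}.

The basic theorem on Hadamard powers is that of FitzGerald and Horn \cite{fh}. It
says that $A^{\circ r}$ is doubly nonnegative for every doubly nonnegative
$n\times n$ matrix $A$ if and only if $r$ is an integer or $r\ge n-2$. The number
$n-2$ is called the {\it critical exponent}. Jain \cite{ja} gave a large family of
matrices for which it is attained, and complex entries were considered in
\cite{gkr2}. For ordinary powers of doubly nonnegative matrices, Johnson, Lins and
Walch \cite{jlw} showed that a critical exponent exists, and Guillot, Khare and
Rajaratnam \cite{gkr1} found its value.

It is natural to ask whether high Hadamard powers close the gap between our two
classes. For a fixed matrix they do. Scale $A$ so that its diagonal entries are
$1$, and discard repeated rows and columns. Then $A^{\circ r}$ tends to the
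identity, and Kaykobad \cite{ka} showed that a symmetric diagonally dominant matrix
with nonnegative entries is completely positive. However, the exponent obtained in
this way tends to infinity when an off-diagonal entry approaches $1$.

Let $c(n)$ be the infimum of all $t>0$ such that $A^{\circ r}$ is completely
positive for every $r\ge t$ and every doubly nonnegative $n\times n$ matrix $A$. By
the results just quoted, $c(n)\ge n-2$, with equality for $2\le n\le 4$. The problem
is whether $c(n)$ is finite for all $n$ and, if so, how fast it grows. We know of no
earlier treatment of it. Our main theorem answers both questions.

\begin{theorem}\label{main}
Let $n\ge5$.
\begin{itemize}
\item[{\rm (i)}] If $A$ is a doubly nonnegative $n\times n$ matrix, then
$A^{\circ r}$ is completely positive for every real number $r\ge200n$.

\item[{\rm (ii)}] There is a doubly nonnegative $n\times n$ matrix $A$ such that
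$A^{\circ r}$ is not completely positive for any integer $r$ with $1\le r<n/4$.

\item[{\rm (iii)}] Let $r>0$. Then $A^{\circ r}$ is completely positive for every
doubly nonnegative $5\times5$ matrix $A$ if and only if $r=2$ or $r\ge3$.
\end{itemize}
\end{theorem}

Thus $n-2\le c(n)\le200n$, and $c(5)=3$. Part (ii) shows that the order of growth
is still $n$ when only integer exponents are allowed. This has no counterpart in the
theorem of FitzGerald and Horn. The constant $200$ has not been optimised, and we do
not determine the exact value of $c(n)$ for $n\ge6$.

Part (i) is a consequence of a theorem about distances. Let $t_+=\max(t,0)$.

\begin{theorem}\label{dist}
Let $n\ge5$ and $r\ge200n$. For any points $x_1,\ldots,x_n$ of a Euclidean space,
the matrix
\begin{equation}
\left[\,(1-|x_i-x_j|^2)_+^r\,\right] \label{br}
\end{equation}
is completely positive.
\end{theorem}

A familiar way of proving that a radial function is positive definite is to write
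it as a mixture of convolution squares, or to write its Fourier transform as a sum
of squares of Bessel functions. See Gneiting \cite{gn} and Gasper \cite{ga}. This
cannot succeed for $(1-|x|^2)_+^r$, whose Fourier transform changes sign for every
$r$. We use such a mixture all the same, with a weight that is negative in places.
Collecting the terms that have a common centre leaves a problem in one variable.
There total positivity shows that, on any $n$ points, the negative part of the
weight can be absorbed by the positive part.

The proofs are given in Section 2. We take the parts of Theorem \ref{main} in
reverse order.

\section{Proofs and Remarks}

The completely positive $n\times n$ matrices form a closed convex cone \cite{bs}.
So this cone contains every convergent integral of its members against a positive
measure. It is also preserved by the maps $A\mapsto DAD$, where $D$ is a nonnegative
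diagonal matrix. For symmetric matrices, $A\le B$ means that $B-A$ is positive
semidefinite.

We begin with $n=5$. Burer, Anstreicher and D\"ur \cite{bad} showed that every
doubly nonnegative $5\times5$ matrix can be written as $C+E$, where $C$ is
completely positive, and $E$ is either zero or a doubly nonnegative matrix whose
graph is a cycle of length $5$. (The graph joins $i$ to $j$ when $i\ne j$ and
$e_{ij}\ne0$.)

Let $A$ be a doubly nonnegative $5\times5$ matrix, and let $r=2$ or $r\ge3$. Let
$\mathcal Z$ be the convex cone generated by the matrices $bb^T$, where $b$ is
nonnegative and has at least one zero coordinate. This cone is closed. By
compactness there is a matrix $Z\in\mathcal Z$ of largest trace for which $B=A-Z$ is
doubly nonnegative. As in \cite{fh}, we write
\begin{equation}
A^{\circ r}=B^{\circ r}+r\int_0^1 Z\circ(B+tZ)^{\circ(r-1)}\,dt. \label{flow}
\end{equation}
By the theorem of FitzGerald and Horn, the $4\times4$ principal submatrices of
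$(B+tZ)^{\circ(r-1)}$ are doubly nonnegative. Hence they are completely positive.
Since $Z\in\mathcal Z$, the integrand in (\ref{flow}) is completely positive. It
remains to consider $B^{\circ r}$. Write $B=C+E$ as above.

Suppose $C\ne0$, and let $b\ne0$ be one of the vectors in a representation
(\ref{cp}) of $C$. Then $B-bb^T$ is doubly nonnegative, so by the choice of $Z$ all
coordinates of $b$ are positive. Thus all entries of $B$ are positive, and $b$ lies
in the range of $B$. If this range had dimension at least $2$, it would contain a
nonnegative vector $b'\ne0$ with a zero coordinate. Then $B-t\,b'b'^T$ would be
doubly nonnegative for small $t>0$, contrary to the choice of $Z$. So $B$ is a
multiple of $bb^T$, and $B^{\circ r}$ is completely positive.

Suppose instead that $B=E\ne0$. We may assume that its diagonal entries are $1$. Let
$x$ and $y$ be the two nonzero off-diagonal entries in row $i$. The two neighbours of
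$i$ are not joined, so the principal minor on $i$ and its neighbours is
$1-x^2-y^2$. Hence $x^r+y^r\le1$. So $B^{\circ r}$ is diagonally dominant, and is
completely positive by Kaykobad's theorem.

This proves the ``if'' part of (iii). Nonintegral exponents $r<3$ are excluded by the
theorem of FitzGerald and Horn, and $r=1$ is excluded by Part (ii), which we prove
next.

Let $\theta_i=2\pi i/n$ and $q=\lfloor n/2\rfloor$, and let
\begin{equation}
A=\left[\,\cos(\theta_i-\theta_j)-\cos\theta_q\,\right]. \label{polygon}
\end{equation}
Matrices of this kind are known examples of doubly nonnegative matrices that are not
completely positive; see \cite{fw,ps}. The matrix $A$ is positive semidefinite
because $\cos\theta_q<0$. Its entries are nonnegative, and $a_{i,i+q}=0$, with
indices read modulo $n$.

Let $r$ be a positive integer, suppose that $A^{\circ r}$ has a representation
(\ref{cp}), and let $b\ne0$ be one of the vectors in it. Then $b$ is a linear
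combination of the columns of $A^{\circ r}$. So its coordinates are $p(\theta_i)$,
where $p\ne0$ is a trigonometric polynomial of degree at most $r$. Since
$a_{i,i+q}=0$, we have $p(\theta_i)p(\theta_{i+q})=0$ for every $i$. Thus $p$ has at
least $n/2$ zeros in a period. It can have at most $2r$, and so $r\ge n/4$. This
proves Part (ii), and completes the proof of Part (iii).

\medskip
The proof of Theorem \ref{dist} needs three facts. The first is a form of the
well-known observation that the nonnegative orthant contains a circular cone.

\begin{lemma}\label{cone}
Let $v\in\mathbb R^n$ have nonnegative coordinates, and let $P$ be a real positive
semidefinite matrix with $np_{ii}\le v_i^2$ for all $i$. Then $vv^T+P$ is completely
positive.
\end{lemma}

\begin{proof}
Write $P=\sum_{l=1}^n u_lu_l^T$. The $i$th coordinate of $u_l$ has modulus at most
$\sqrt{p_{ii}}$. So the vectors $v\pm\sqrt n\,u_l$ are nonnegative, and
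$$vv^T+P=\frac1{2n}\sum_{l=1}^n\sum_{\pm}(v\pm\sqrt n\,u_l)(v\pm\sqrt n\,u_l)^T.$$
\end{proof}

The second says that a combination of $n$ truncated powers, however high their
degree, obeys the same extrapolation bound as a polynomial of degree $n-1$. It is a
variant of the comparison theorems for Descartes systems in Chapter 3 of \cite{be}.

A matrix is called {\it totally nonnegative} if all its minors are nonnegative, and
{\it totally positive} if they are all positive. We use two classical results. If
$k$ is a positive integer and the real sequences $\rho_j$ and $\sigma_i$ are
increasing, then $[(\rho_j-\sigma_i)_+^k]$ is totally nonnegative \cite{sw}. Every
totally nonnegative matrix, square or not, is a limit of totally positive matrices
\cite{wh}; see also \cite{pi}.

\begin{proposition}\label{extrap}
Let $k\ge n\ge2$ be integers, let $s_1,\ldots,s_n\ge0$, let $c_1,\ldots,c_n$ be real
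numbers, and let
\begin{equation}
f(y)=\sum_{i=1}^n c_i(1-s_iy)_+^k. \label{f}
\end{equation}
If $y_0>y_1>\cdots>y_n>0$, then
\begin{equation}
|f(y_0)|\le\sum_{j=1}^n|f(y_j)|\prod_{\substack{1\le l\le n\\ l\ne j}}
\frac{y_0-y_l}{|y_j-y_l|}. \label{lagr}
\end{equation}
\end{proposition}

\begin{proof}
Let $M$ be a totally positive matrix with rows $0,1,\ldots,n$ and columns
$1,\ldots,2n$. For $1\le t\le n+1$, let $\Delta_j(t)$ be its minor on the columns
$t,\ldots,t+n-1$ and on all rows other than $j$. For $1\le j,t\le n$, apply the
Desnanot--Jacobi identity to the square submatrix on the columns $t,\ldots,t+n$,
using the rows $0,j$ and the first and last columns. It shows that
$$\Delta_0(t+1)\Delta_j(t)-\Delta_0(t)\Delta_j(t+1)$$
is the product of two minors of $M$, of orders $n+1$ and $n-1$. So this number is
positive, and $\Delta_j(t)/\Delta_0(t)$ decreases as $t$ increases.

Let $\xi=(\xi_0,\ldots,\xi_n)$ be the combination of the last $n$ columns of $M$
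with coefficients $c_1,\ldots,c_n$. Expanding the zero determinant formed by $\xi$
and these columns, we get $\sum_{j=0}^n(-1)^j\Delta_j(n+1)\xi_j=0$. Together with
the monotonicity just proved, this gives
\begin{equation}
\Delta_0(1)\,|\xi_0|\le\sum_{j=1}^n\Delta_j(1)\,|\xi_j|. \label{minors}
\end{equation}
By continuity, (\ref{minors}) holds for every totally nonnegative $M$.

It is enough to prove (\ref{lagr}) when $s_1<\cdots<s_n$. Choose
$\sigma_1<\cdots<\sigma_n<0$ and put $\sigma_{n+i}=s_i$. Let $M$ have as its $j,i$
entry
$$(1-\sigma_iy_j)_+^k=y_j^k\,(y_j^{-1}-\sigma_i)_+^k.$$
Then $M$ is totally nonnegative and $\xi_j=f(y_j)$. The entries of its first $n$
columns are the polynomials $(1-\sigma_iy_j)^k$. Taking divided differences of these
columns, we see that as $\sigma_1,\ldots,\sigma_n$ tend to $0$,
$$\frac{\Delta_j(1)}{\prod_{1\le i<i'\le n}(\sigma_{i'}-\sigma_i)}\longrightarrow
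\prod_{i=0}^{n-1}\binom ki\prod_{\substack{0\le l<l'\le n\\ l,l'\ne j}}(y_l-y_{l'}).$$
These limits are positive. Substituting them in (\ref{minors}) gives (\ref{lagr}).
\end{proof}

The third fact is the integral representation. Let $k$ be a positive integer and let
$m\ge1$ be a real number. Put
\begin{equation}
\nu=k+\frac n2,\qquad r=2k+\frac n2+m+1, \label{param}
\end{equation}
and define two functions on $[0,1]$ by
\begin{equation}
g(\tau)=\tau^{\nu+1/2}(1-\tau)^m,\qquad
w(\rho)=-\int_\rho^1\frac{g'(\tau)}{\sqrt{\tau-\rho}}\,d\tau. \label{gw}
\end{equation}
Since $g'$ is bounded, so is $w$.

\begin{proposition}\label{rep}
There is a constant $\gamma>0$ such that for all $x,x'\in\mathbb R^n$,
\begin{equation}
(4-|x-x'|^2)_+^r=\gamma\int_{\mathbb R^n}\int_0^1\frac{w(\rho)}{\rho^{\nu}}
(\rho-|x-z|^2)_+^k\,(\rho-|x'-z|^2)_+^k\,d\rho\,dz. \label{mix}
\end{equation}
\end{proposition}

\begin{proof}
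Let $\varphi_\rho(x)=(\rho-|x|^2)_+^k$. The convolution
$\varphi_\rho*\varphi_\rho$ is bounded by a constant times $\rho^{k+\nu}$. So the
integral in (\ref{mix}) converges absolutely. It equals $H(x-x')$, where
$$H=\int_0^1\rho^{-\nu}w(\rho)\,(\varphi_\rho*\varphi_\rho)\,d\rho$$
is continuous and has compact support. We compare Fourier transforms. Let
$$F_\mu(t)=\sum_{j=0}^\infty\frac{(-t)^j}{j!\,\Gamma(\mu+j+1)}
=t^{-\mu/2}J_\mu(2\sqrt t).$$
For $\alpha,\rho>0$ we have (see Chapter IV of \cite{st})
\begin{equation}
\int_{\mathbb R^n}(\rho-|x|^2)_+^\alpha\,e^{-i\langle x,\xi\rangle}dx
=\pi^{n/2}\,\Gamma(\alpha+1)\,\rho^{\alpha+n/2}\,F_{\alpha+n/2}(\rho|\xi|^2/4).
\label{ft}
\end{equation}
The series for the square of a Bessel function (Section 5.4 of \cite{wa}) and the
duplication formula give
\begin{equation}
F_\nu(t)^2=\frac{4^\nu}{\sqrt\pi}\sum_{j=0}^\infty
\frac{\Gamma(\nu+j+\frac12)}{\Gamma(\nu+j+1)\,\Gamma(2\nu+j+1)}\,
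\frac{(-4t)^j}{j!}. \label{square}
\end{equation}
For $\lambda>0$, a change in the order of integration and an integration by parts
give
\begin{align*}
\int_0^1\rho^\lambda w(\rho)\,d\rho
&=-\frac{\sqrt\pi\,\Gamma(\lambda+1)}{\Gamma(\lambda+\frac32)}
\int_0^1\tau^{\lambda+1/2}g'(\tau)\,d\tau\\
&=\frac{\sqrt\pi\,\Gamma(\lambda+1)}{\Gamma(\lambda+\frac12)}
\int_0^1\tau^{\lambda-1/2}g(\tau)\,d\tau.
\end{align*}
In particular,
\begin{equation}
\int_0^1\rho^{\nu+j}w(\rho)\,d\rho
=\frac{\sqrt\pi\,\Gamma(\nu+j+1)}{\Gamma(\nu+j+\frac12)}\,
\frac{\Gamma(2\nu+j+1)\,\Gamma(m+1)}{\Gamma(2\nu+m+j+2)}. \label{mom}
\end{equation}
By (\ref{ft}), the Fourier transform of $H$ is a positive multiple of
$$\int_0^1\rho^\nu w(\rho)\,F_\nu(\rho|\xi|^2/4)^2\,d\rho.$$
Insert (\ref{square}), which converges uniformly in $\rho$, and use (\ref{mom}). The
result is $4^\nu\,\Gamma(m+1)\,F_{2\nu+m+1}(|\xi|^2)$. Now $2\nu+m+1=r+n/2$. So by
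(\ref{ft}) this is a positive multiple of the Fourier transform of
$(4-|x|^2)_+^r$.
\end{proof}

Fix $z$ in (\ref{mix}), let $x$ and $x'$ run over $n$ points, and let
$s_1,\ldots,s_n$ be the squares of their distances from $z$. For $y>0$ let $v(y)$ be
the vector with coordinates
$$v_i(y)=(1-s_iy)_+^k.$$
Then the inner integrals in (\ref{mix}) are the entries of the matrix
\begin{equation}
G=\int_0^1\rho^{\beta}w(\rho)\,v(1/\rho)\,v(1/\rho)^T\,d\rho,
\qquad \beta=2k-\nu=k-\frac n2. \label{G}
\end{equation}

\begin{proposition}\label{oned}
Let $n\ge5$, $k\ge66n$ and $\nu+\frac12\le m\le\nu+\frac72$. Then $G$ is completely
positive for all $s_1,\ldots,s_n\ge0$.
\end{proposition}

\begin{proof}
We first estimate the weight. Let $a=\nu+\frac12$. The function $g$ increases on
$[0,\rho_0]$ and decreases on $[\rho_0,1]$, where $\rho_0=a/(a+m)\le\frac12$. Since
$\sqrt{\tau-\rho}\le1$ in (\ref{gw}),
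\begin{equation}
w(\rho)\ge g(\rho)\ge0\quad\mbox{for }\rho_0\le\rho\le1. \label{wpos}
\end{equation}
So the negative part $w_-=\max(-w,0)$ vanishes on $[\rho_0,1]$. For $\rho<\rho_0$ it
is at most $\int_\rho^{\rho_0}g'(\tau)(\tau-\rho)^{-1/2}d\tau$. As $m\ge a$, we have
$g\le4^{-a}$, and hence
\begin{equation}
\int_0^{1/2}w_-(\rho)\,d\rho\le\int_0^{\rho_0}2\sqrt\tau\,g'(\tau)\,d\tau
\le2g(\rho_0)\le2^{-2k-n}. \label{wneg}
\end{equation}
On the interval $\frac35\le\rho\le\frac34$ we have $\rho^2(1-\rho)\ge\frac9{64}$,
$\rho^{5/2}\ge\frac14$ and $1-\rho\ge\frac14$. Also $0<m-k\le(n+7)/2$. So on this
interval (\ref{wpos}) gives
$$\rho^{\beta+2}w(\rho)\ge\big(\rho^2(1-\rho)\big)^k\rho^{5/2}(1-\rho)^{m-k}\ge\delta,
\quad\mbox{where }\ \delta=\Big(\frac9{64}\Big)^k2^{-n-9}.$$
The substitution $y=1/\rho$ takes this interval to $[\frac43,\frac53]$, and
$|d\rho|=\rho^2|dy|$. Put
$$h=\frac1{3(n+1)},\qquad I_0=\Big[\frac43,\frac43+h\Big],\qquad
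I_1=\Big[\frac43+h,\frac53\Big],$$
so that $I_1$ has length $nh$. Define two positive semidefinite matrices
$$R=\int_{I_1}v(y)v(y)^T\,dy,\qquad
N=\int_0^{1/2}\rho^\beta w_-(\rho)\,v(1/\rho)\,v(1/\rho)^T\,d\rho.$$
We have shown that
\begin{equation}
G=G_0+\delta\int_{I_0}v(y)v(y)^T\,dy+\delta R-N, \label{split}
\end{equation}
where $G_0$ is an integral of the matrices $v(y)v(y)^T$ against a positive measure.
Thus $G_0$ is completely positive.

Next we compare $N$ with $R$. Let $c\in\mathbb R^n$. The function
$f(y)=\langle c,v(y)\rangle$ has the form (\ref{f}). Let $y\ge2$ and $0\le t\le h$.
Apply Proposition \ref{extrap} with $y_0=y$ and with the $n$ points
$\frac43+jh+t$, $1\le j\le n$. These points are equally spaced, so the sum of the $n$
products in (\ref{lagr}) is at most
$$\frac{(y-\frac43)^{n-1}}{h^{n-1}}\sum_{j=1}^n\frac1{(j-1)!\,(n-j)!}
=\frac{\big(6(n+1)(y-\frac43)\big)^{n-1}}{(n-1)!}.$$
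Bernoulli's inequality gives $y-\frac43\le\frac23(y/2)^3$. Further,
$$\frac{(n+1)^{n-1}}{(n-1)!}\le\frac{(n+1)^n}{n!}
=\prod_{j=1}^n\Big(1+\frac1j\Big)^j\le e^n,$$
and $4e<11$. So the sum of the products is at most $\frac14\,11^n(y/2)^{3n}$, and
$$f(y)^2\le\frac{121^n}{16}\Big(\frac y2\Big)^{6n}
\sum_{j=1}^nf\Big(\frac43+jh+t\Big)^2.$$
The average of the last sum over $0\le t\le h$ is $h^{-1}\langle c,Rc\rangle$. Since
$\beta\ge6n$, it follows that
$$y^{-\beta}f(y)^2\le2^{-\beta}\,\frac{121^n}{16\,h}\,\langle c,Rc\rangle
\quad\mbox{for all }y\ge2.$$
Put $y=1/\rho$, integrate against $w_-$, and use (\ref{wneg}). This gives
$$\langle c,Nc\rangle\le\frac{3(n+1)}{16}\,8^{-k}
\Big(\frac{121}{\sqrt2}\Big)^n\langle c,Rc\rangle.$$
Hence
\begin{equation}
N\le\varepsilon R,\quad\mbox{where }\ \varepsilon=\frac{n+1}4\,8^{-k}\,86^n.
\label{NR}
\end{equation}
Now $(9/8)^6>2$, $k\ge66n$, and $128\,n^2(n+1)\le8^n$ for $n\ge5$. Therefore
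\begin{equation}
\frac{\delta}{n^2\varepsilon}=\frac{(9/8)^k}{172^n\cdot128\,n^2(n+1)}
\ge\Big(\frac{2^{11}}{172\cdot8}\Big)^n>1. \label{room}
\end{equation}

Finally, let $P=\varepsilon R-N$. It is positive semidefinite by (\ref{NR}). Each
$v_i$ is a nonincreasing function, and $I_0$ lies to the left of $I_1$. So by
(\ref{room}), for every $y\in I_0$,
$$np_{ii}\le n\varepsilon\int_{I_1}v_i(u)^2\,du\le n^2\varepsilon h\,v_i(y)^2
\le\delta h\,v_i(y)^2.$$
By Lemma \ref{cone}, the matrix $\delta h\,v(y)v(y)^T+P$ is completely positive. We
can write (\ref{split}) as
$$G=G_0+(\delta-\varepsilon)R
+\frac1h\int_{I_0}\big(\delta h\,v(y)v(y)^T+P\big)\,dy,$$
and each of the three terms is completely positive.
\end{proof}

We can now prove Theorem \ref{dist}. Any $n$ points of a Euclidean space can be
placed isometrically in $\mathbb R^n$. Given $r\ge200n$, let
$$k=\Big\lfloor\frac{r-n-\frac32}3\Big\rfloor,\qquad m=r-2k-\frac n2-1.$$
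Then (\ref{param}) holds, $k\ge66n$, and $m-\nu-\frac12=r-3k-n-\frac32$ lies in
$[0,3)$. Apply (\ref{mix}) to the points $2x_1,\ldots,2x_n$. It expresses the matrix
(\ref{br}) as $4^{-r}\gamma$ times the integral over $z$ of the matrices (\ref{G})
with $s_i=|2x_i-z|^2$. These are completely positive by Proposition \ref{oned}. So
(\ref{br}) is completely positive.

Let $A$ be doubly nonnegative. There are unit vectors $u_i$ and numbers $d_i\ge0$
with $a_{ij}=d_id_j\langle u_i,u_j\rangle$. If $x_i=u_i/\sqrt2$, then
$\langle u_i,u_j\rangle=1-|x_i-x_j|^2$, and so
$$a_{ij}^r=d_i^r\,(1-|x_i-x_j|^2)_+^r\,d_j^r.$$
This proves Part (i), and completes the proof of Theorem \ref{main}.
\hfill$\square$

\medskip
The two theorems also apply to matrices with negative or complex entries.

\begin{corollary}
Let $n\ge5$, and let $A$ be an $n\times n$ positive semidefinite matrix.
\begin{itemize}
\item[{\rm (i)}] If $A$ is real and its diagonal entries are $1$, then
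$[(a_{ij}-t)_+^r]$ is completely positive for all $t<1$ and $r\ge200n$.

\item[{\rm (ii)}] If $A$ is real or complex, then $[\,|a_{ij}|^r\,]$ is completely
positive for all $r\ge400n$.
\end{itemize}
\end{corollary}

\begin{proof}
For (i), write $a_{ij}=\langle u_i,u_j\rangle$ and put $x_i=u_i/\sqrt{2(1-t)}$. Then
$a_{ij}-t=(1-t)(1-|x_i-x_j|^2)$, and Theorem \ref{dist} applies. For (ii), the matrix
$A\circ\overline A$ is doubly nonnegative by Schur's product theorem. Apply Theorem
\ref{main} to it with the exponent $r/2$.
\end{proof}

Three questions remain open.

\begin{enumerate}
\item Is $c(n)=n-2$ for every $n$? This is true for $2\le n\le5$. If it is true in
general, then the theorem of FitzGerald and Horn holds for $r\ge n-2$ with the
stronger conclusion of complete positivity.

\item What is the least positive integer $r$ such that $A^{\circ r}$ is completely
positive for all doubly nonnegative $n\times n$ matrices? It lies between $n/4$ and
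$200n$, and equals $2$ when $n=5$. It would be useful to know the answer for the
matrices (\ref{polygon}) alone.

\item The matrices (\ref{polygon}) have zero entries, and the proof of Part (ii)
depends on them. How does the least integer exponent grow with $n$ if we require
$a_{ij}\ge\eta\sqrt{a_{ii}a_{jj}}$ for a fixed $\eta$ with $0<\eta<1$?
\end{enumerate}

\end{document}
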